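# Exact limits on the impact of a leader on cluster synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that one fast node, a leader, turns driven clusters into self-organized ones, and that its degree and frequency mismatch decide its impact. We give a rigorous theory on arbitrary networks. For Rössler oscillators in the periodic regime we determine the cluster pattern created by a fast leader. For the linear oscillating part of the model we prove that a leader lowers the growth parameter by less than $\pi g/2$, where $g=k_L(\omega_L^2-1)/2N_c$, and we find the best possible bound. On large random networks the optimal reduction depends on $g$ alone, whereas on trees the degree rule fails. For a Kuramoto star we prove the driven to self-organized transition and locate it asymptotically.

---

Interacting oscillators often split into groups that share a mean frequency [1]. Such clusters are called self-organized (SO) when the links lie mainly inside them, and driven (D) when the links lie mainly between them [2]. Jalan, Singh, Acharya and Kurths [3] observed that a single node of high natural frequency shifts a network from the D towards the SO mechanism, and can make a chaotic evolution periodic. From simulations of 50 nodes they concluded that the degree and the mismatch of this leader decide its impact, and that its betweenness does not.

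Several neighboring questions have been studied. A detuned hub can synchronize nodes that are not adjacent, which is understood analytically on stars and three-node chains [4–6]. Large frequency gaps stabilize prescribed clusters of phase oscillators [7,8]. Mismatch can quench oscillations [9] and improve stability [10]. One externally controlled node can pin a network, with an efficiency measured by a grounded Laplacian [11]. To our knowledge, none of these works determines how much one detuned node can achieve on a general network.

Here we show that a fast Rössler leader acts as a ground for its neighbors, and we derive the resulting clusters (Theorems 1 and 2). Our main result is a sharp bound on its impact in terms of degree times mismatch, valid for every network, coupling and leader frequency (Theorem 3). We then show where the degree rule fails and where it holds (Theorem 4), and prove the D to SO transition for Kuramoto oscillators (Theorem 5). The bound is in the spirit of the Bode–Fano limit of circuit theory [12]. Its proof adapts the argument-sum identity and the inverse problem known for rank-one perturbations of Jacobi matrices [13]. The optimum in Theorem 4 parallels the tuning of a viscous damper [14].

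We consider the model of Ref. [3] on a connected simple network with $N$ nodes, $N_c$ links and degrees $k_i$:

$$
\begin{aligned}
\dot x_i&=-\omega_iy_i-z_i,\\
\dot y_i&=\omega_ix_i+ay_i-\varepsilon(\mathcal Ly)_i,\\
\dot z_i&=b+z_i(x_i-c).
\end{aligned}\tag{1}
$$

Here $(\mathcal Ly)_i=y_i-k_i^{-1}\sum_jA_{ij}y_j$, $0<a<2$ and $c>0$. The values in Ref. [3] are $a=0.15$, $b=0.4$, $c=8.5$, with frequencies in $[1,1.05]$ for all nodes except the leader $L$. We call these nodes followers.

Put $m_i=k_i/2N_c$, $\langle u,v\rangle=\sum_i m_iu_i^*v_i$ and $\bar y=\langle1,y\rangle$. Then $\mathcal L$ is self-adjoint, and

$$\langle y,\mathcal Ly\rangle=\frac1{2N_c}\sum_{\rm links}|y_i-y_j|^2 .$$

Let $\mu$ be its smallest nonzero eigenvalue. Removing the leader splits the network into components $C$, which we call branches. Deleting row and column $L$ of $\mathcal L$ gives a matrix $\mathcal L_0$ with blocks $\mathcal L_C$. Let $\lambda_C>0$ be the smallest eigenvalue of $\mathcal L_C$, and $\lambda=\min_C\lambda_C$. By interlacing, $\mu$ lies between the two lowest eigenvalues of $\mathcal L_0$. A *grounded branch* obeys Eq. (1) on $C$ with $y_L$ replaced by zero.

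The phase $\theta_i$ is the polar angle of $(x_i,y_i)$, and two nodes are synchronized if $(\theta_i-\theta_j)/t\to0$. As in Refs. [2,3], $f_{\rm intra}$ is the fraction of links inside clusters. The fraction $f_{\rm inter}$ counts the other links, except those joining two nodes that belong to no cluster. A state is mixed when the two fractions differ by less than $0.2$. On a tree, the betweenness $B_L$ is the number of follower pairs whose path passes through $L$.

We begin with the cluster pattern.

**Theorem 1.** *Let $b>0$ and $\varepsilon>a$. Suppose that each grounded branch either rests at a linearly stable equilibrium, or oscillates on a linearly stable cycle along which every $(x_i,y_i)$ circles the origin once. Suppose that the cycles have distinct frequencies $\Omega_C$. For every sufficiently large $\omega_L$ there is an open set of initial conditions on which the synchronized groups are exactly the individual oscillating branches and one group of frequency zero. The latter consists of the leader and the resting branches. Hence*

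$$f_{\rm intra}\ge1-k_L/N_c,\qquad f_{\rm inter}\le k_L/N_c. \tag{2}$$

*If all branches oscillate, the first relation is an equality, and on a tree the number of synchronized pairs is $\binom{N-1}2-B_L$.*

*Proof.* Write $\omega=\omega_L$ and $\gamma=\varepsilon-a$. Let $S$ be the mean of $y_j$ over the leader's neighbors, and put $U=(\omega x_L+\varepsilon S,\ \omega y_L+z_L)$. Then $\dot x_L=-U_2$, $\dot y_L=U_1-\gamma y_L$, and

$$
\dot U=\mathcal AU+f,\qquad 
\mathcal A=\begin{pmatrix}0&-\omega\\ \omega&-\gamma\end{pmatrix},\qquad 
f=\begin{pmatrix}\varepsilon\dot S\\ \gamma z_L+\dot z_L\end{pmatrix}.
$$

For large $\omega$ we have $\|\mathcal A^{-1}\|=O(1/\omega)$ and $\|e^{\mathcal At}\|\le2e^{-\gamma t/2}$.

A linearly stable equilibrium or cycle has a small neighborhood that stays forward invariant under any sufficiently small forcing. Solutions in it end up within a distance proportional to the forcing. Consider the region where all branches lie in such neighborhoods, $|z_L-b/c|<b/2c$, and $|U|<1$. There $x_L,y_L=O(1/\omega)$, so neither the followers nor $z_L$ can cause an exit. All velocities in Eq. (1) are bounded there uniformly in $\omega$, and so are $f$ and $\dot f$.

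The vector $V=U+\mathcal A^{-1}f$ obeys $\dot V=\mathcal AV+\mathcal A^{-1}\dot f$, which gives

$$|U(t)|\le2|U(0)|e^{-\gamma t/2}+O(1/\omega).$$

Solutions that start in the region with $|U(0)|<1/4$ therefore never leave it. Eventually $\omega y_L=-b/c+O(1/\omega)<0$, so $\theta_L$ is bounded. The phases of a resting branch are also bounded, since $y_i=-z_i/\omega_i\ne0$ at equilibrium.

Near a cycle, the asymptotic phase $\Theta_C$ obeys $\dot\Theta_C=\Omega_C+O(1/\omega)$. Both $\theta_i$ and $\Theta_C$ wind once around the cycle, so their difference is single-valued and bounded near it. This identifies the groups. Every link that avoids $L$ lies within a branch, which gives Eq. (2). On a tree, $B_L$ counts exactly the pairs that lie in different branches. ∎

The state is thus dominant SO whenever $k_L<0.4N_c$. The degree controls the mechanism, while on a tree the betweenness controls the number of synchronized pairs. We next give conditions under which the hypotheses hold.

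**Theorem 2.** *(a) If $0<4ab<c^2$, all $\omega_i\ge1$ and $\varepsilon\lambda_C\ge a$, then the grounded branch $C$ has a linearly stable equilibrium.*

*(b) Take any network other than a star centered on $L$. Fix $\beta>1/(1+c^2)$, and put $\varepsilon=(a-b\beta)/\lambda$ and $\omega_i=1+b\nu_i$ for the followers. For almost every choice of $\nu_i\ge0$, the hypotheses of Theorem 1 hold for all sufficiently small $b>0$. The branches with $\lambda_C=\lambda$ oscillate and the others rest.*

*Proof.* (a) With $u_i=z_i/\omega_i$, an equilibrium solves

$$\varepsilon(\mathcal L_Cu)_i-au_i+c\omega_i-b/u_i=0.$$

Let $u_*$ be the smaller root of $au^2-cu+b$. On the cube $[\delta,u_*]^C$ with small $\delta>0$, the left side is negative where $u_i=\delta$ and nonnegative where $u_i=u_*$. The Poincaré–Miranda theorem gives a solution, for any $\varepsilon$.

Eliminate $x$ and $z$ from the linearized equations. An eigenvalue with $\operatorname{Re}s\ge0$ is then a point where

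$$
s-a+\varepsilon\mathcal L_C+\operatorname{diag}\frac{\omega_i^2}{s+\eta_i},\qquad \eta_i=\frac{z_i}{s+b/z_i},\tag{3}
$$

is singular. Since $\operatorname{Re}\eta_i>0$, this matrix has a positive definite Hermitian part when $\varepsilon\lambda_C\ge a$. So there is no such eigenvalue.

(b) Some branch contains a link, so $\lambda<1$ and $\varepsilon>a$ for small $b$. Part (a) covers the branches with $\lambda_C>\lambda$. On any other branch, let $\phi>0$ be the normalized eigenvector of the simple eigenvalue $\lambda$, and put $z_i=b\zeta_i$. At $b=0$ there is a normally attracting family of cycles

$$x_i=r\phi_i\cos t,\qquad y_i=r\phi_i\sin t,\qquad \zeta_i=Z(r\phi_i,t),$$

where

$$Z(R,t)=\int_0^\infty e^{-c\tau+R\sin t-R\sin(t-\tau)}\,d\tau .$$

A compact annulus of this family persists for small $b$. On it, a simple zero of the averaged amplitude equation with negative slope yields a linearly stable cycle [15]. Projection on $\phi$ gives that equation as

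$$\dot r=br\Big[\frac\beta2-\sum_im_i\phi_i^2\,h(r\phi_i)\Big],$$

where $Rh(R)$ is the time average of $Z\cos t$. Averaging $\dot Z=1+Z(R\cos t-c)$ yields

$$h(R)=\frac c{R^2}\int_0^\infty e^{-c\tau}\Big[I_0\big(2R\sin\tfrac\tau2\big)-1\Big]d\tau ,$$

with $I_0$ the modified Bessel function. This is a power series in $R^2$ with positive coefficients. It rises from $1/[2(1+c^2)]$ to infinity, so there is exactly one zero $r>0$, and it is simple and stable.

On the resulting cycle each node circles the origin once, because $\phi_i>0$. The frequency is $1+b(\sum_im_i\phi_i^2\nu_i+d_C)+O(b^2)$, with $d_C$ independent of the $\nu_i$. These frequencies are distinct for small $b$ unless $\nu$ lies on one of finitely many hyperplanes. ∎

The leader therefore acts by lowering the growth parameter $a$, which is the parameter that drives a Rössler oscillator into chaos. To measure this effect at finite $\omega_L$, we linearize Eq. (1) about the rest state in the limit $b\to0$. Apart from $s=-c$, the eigenvalues solve

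$$\big[s-a+\varepsilon\mathcal L+s^{-1}\operatorname{diag}\omega_i^2\big]y=0. \tag{4}$$

We define the *impact* as

$$\Delta=a-\max\{0,\ 2\max\operatorname{Re}s\}.$$

It vanishes if all frequencies are equal, and it equals $a$ when no mode grows.

For $\|y\|=1$, the product of Eq. (4) with $y$ gives a real quadratic equation for $s$. If all $\omega_i>a/2$, it shows that real eigenvalues are negative and that nonreal ones satisfy

$$2\operatorname{Re}s=a-\varepsilon\langle y,\mathcal Ly\rangle,\qquad |s|^2=\sum_im_i\omega_i^2|y_i|^2. \tag{5}$$

We write $Y=s-a+1/s$, $\vartheta_0=\arccos(a/2)$, and

$$g=\frac{k_L(\omega_L^2-1)}{2N_c},\qquad \kappa=\frac{1-\vartheta_0\cot\vartheta_0}{2\sin^2\vartheta_0}.$$

**Theorem 3.** *Let the followers have frequency 1. For every network, every $\varepsilon>0$ and every $\omega_L>1$,*

$$\Delta\le\Delta_*(g):=\frac{\vartheta_0}{\sin\vartheta_0}\,\frac{g}{1+\kappa g}<\frac\pi2\,g, \tag{6}$$

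$$\Delta\le2\varepsilon\lambda. \tag{7}$$

*The function $\Delta_*$ is optimal. Every point $(g,\Delta_*(g))$ with $0<\Delta_*(g)\le a$ is a limit of pairs $(g,\Delta)$ realized on simple networks.*

*Proof.* Assume $\Delta>0$. Put $\alpha=a-\Delta\ge0$ and $\Gamma=\omega_L^2-1$, and let $\Pi$ project on node $L$. We first show that

$$D(s):=\det(Y+\varepsilon\mathcal L+\Gamma\Pi/s)=s^{-N}\prod_{j=1}^N(s^2-\alpha_js+\rho_j) \tag{8}$$

with real $\alpha_j\le\alpha$ and $\rho_j\ge1$. Conjugate pairs of roots give such factors, by Eq. (5).

The real roots $s=-x$ are zeros of the ordered eigenvalues $t_k(x)$ of

$$T(x)=\varepsilon\mathcal L-a-x-1/x-\Gamma\Pi/x .$$

On $(0,1)$ the derivative $T'$ is positive definite. Each $t_k$ therefore vanishes at most once there, and the multiplicity of a root equals the number of vanishing $t_k$. Also $T(1/x)\ge T(x)$ on $(0,1)$, and $t_k\to-\infty$ at infinity. Thus a zero $x<1$ of $t_k$ has a partner $x'\ge1/x$ with $t_k(x')=0$. The multiplicity of $x'$ is at least the number of $t_k$ vanishing there, so the partners can be assigned without overlap. The remaining real roots are at most $-1$ and may be paired arbitrarily. This proves Eq. (8).

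Now let $s=e^{i\vartheta}$ with $\vartheta>0$ and $2\cos\vartheta>\alpha$. By Eq. (8), $D=|D|e^{-i\Phi}\ne0$, where

$$\Phi=\sum_j\arctan u_j,\qquad u_j=\frac{(\rho_j-1)\sin\vartheta}{(\rho_j+1)\cos\vartheta-\alpha_j}\ge0 .$$

Since $\alpha_j/(\rho_j+1)\le\alpha/2$, we have $u_j'\le Ku_j$ with

$$K(\vartheta)=\cot\vartheta+\frac{2\sin\vartheta}{2\cos\vartheta-\alpha}.$$

Using $u/(1+u^2)\le\arctan u$, we obtain an inequality that does not involve $N$:

$$\Phi'\le K\Phi. \tag{9}$$

We can also compute $\Phi$ from the network. With $v=-Y=a-2\cos\vartheta$,

$$D=P_0(v)+P_1(v)/s,$$

where $P_0=\det(\varepsilon\mathcal L-v)$ and $P_1=\Gamma\det(\varepsilon\mathcal L_0-v)$. While $v<\varepsilon\lambda$ we have $P_1>0$, and hence $0<\Phi<\pi$.

At $\vartheta_0$ both $v$ and $P_0$ vanish. The constant eigenvector of $\mathcal L$ gives

$$P_1/P_0=\Gamma[(\varepsilon\mathcal L-v)^{-1}]_{LL}=-g/v+O(1).$$

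Near $\vartheta_0$ we have $\Phi=\vartheta-\arg(1+e^{i\vartheta}P_0/P_1)$. Therefore

$$\Phi(\vartheta_0)=\vartheta_0,\qquad \Phi'(\vartheta_0)=1+\frac{2\sin^2\vartheta_0}{g}. \tag{10}$$

Inserting these values in Eq. (9), with $2\cos\vartheta_0-\alpha=\Delta$, gives Eq. (6).

For Eq. (7) we may assume $\varepsilon\lambda<\Delta$. Then $v=\varepsilon\lambda$ at an admissible angle $\vartheta_1>\vartheta_0$. There $P_1=0$, and $P_0\le0$ because $\lambda\le\mu$. Hence $\Phi(\vartheta_1)=\pi$. By Eq. (9), the function $\Phi\,(2\cos\vartheta-\alpha)/\sin\vartheta$ does not increase, so

$$\pi(\Delta-\varepsilon\lambda)\le\frac{\vartheta_0}{\sin\vartheta_0}\Delta\le\frac\pi2\Delta .$$

This is Eq. (7).

To prove optimality we first build weighted paths. Fix $g$, put $\alpha=a-\Delta_*(g)$, and let $q(s)=s^2-\alpha s+\rho$. For $n\ge2$, choose $\rho>1$ so that the corresponding $u$ equals $\tan(\vartheta_0/n)$ at $\vartheta_0$. The functions $v^k$ $(k\le n)$ and $v^k/s$ $(k<n)$ form a basis of the span of $s^{-n},\dots,s^n$. We can therefore write

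$$(q/s)^n=P_0(v)+P_1(v)/s,$$

with real polynomials $P_0=(-v)^n+\cdots$ and $P_1$ of degree below $n$.

The phase $\Phi$ of this function runs from $0$ to $n\pi$ on $[0,\pi]$. At its first passages through $\pi,\dots,(n-1)\pi$, the polynomial $P_1$ vanishes and $P_0$ has signs $-,+,\dots$. So the zeros of $P_0$ and $P_1$ are real and strictly interlace. The condition $\Phi(\vartheta_0)=\vartheta_0$ makes $0$ the smallest zero of $P_0$, with $P_1(0)>0$.

It follows that $P_1/P_0=\sum_k r_k/(v_k-v)$ with all $r_k>0$. By the classical inverse theorem for Jacobi matrices, such a function equals $\Gamma_0[(H-v)^{-1}]_{11}$. Here $\Gamma_0>0$, and $H$ is symmetric and tridiagonal, with negative off-diagonal entries and $P_0=\det(H-v)$.

Let $e>0$ be the unit null vector of $H$. Put $M_j=e_j^2$, $G_j=-H_{j,j+1}e_je_{j+1}$, $G_0=G_n=0$ and $g_n=\Gamma_0M_1$. The path equations

$$YM_j\xi_j+G_j(\xi_j-\xi_{j+1})+G_{j-1}(\xi_j-\xi_{j-1})+\delta_{j1}g_n\xi_1/s=0 \tag{11}$$

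have a nonzero solution only if $q(s)=0$, in which case $2\operatorname{Re}s=\alpha$. Equation (10) holds for the path with $g_n$ in place of $g$. As $n\to\infty$ we have $\rho\to1$ and $\Phi'(\vartheta_0)\to K(\vartheta_0)\vartheta_0$. Thus $g_n\to g$.

It remains to realize each path by simple networks. Replace site $j$ by a clique of $\lfloor\ell\sqrt{M_j}\rfloor$ nodes, and join consecutive cliques by $\lfloor G_j\sqrt\ell\rfloor$ links. Place the leader in the first clique, tune $\omega_L$ to give $g_n$, and take $\varepsilon=\ell^{3/2}$. Then $2N_c\sim\ell^2$ as $\ell\to\infty$.

If $\operatorname{Re}s\ge0$, Eq. (5) gives $\sum_{\rm links}|y_i-y_j|^2=O(\sqrt\ell)$. Within a clique, the squared deviations of $y$ from its mean therefore sum to $O(\ell^{-1/2})$. Along a subsequence, $y$ converges uniformly to constants $\xi_j$ with $\sum_j M_j|\xi_j|^2=1$, and $s$ converges to a nonzero limit by Eq. (5). Summing Eq. (4) over each clique with weights $m_i$ gives Eq. (11) in the limit. Hence $\liminf\Delta\ge a-\alpha=\Delta_*(g)$. Letting $n\to\infty$ and using Eq. (6) completes the proof. ∎

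For $a=0.15$ the bound reads $\Delta\le1.5g/(1+0.446g)$, and suppressing all growth requires $g\ge0.1046$. A leaf of a 50-node tree thus needs $\omega_L\ge3.35$, whatever the coupling and the shape of the tree. This has the same scale as the onset $\omega_L\gtrsim3$ reported for a peripheral leader [3], although that onset is a different, nonlinear event.

We now turn to particular networks, starting with trees. These have the mean degree $\langle k\rangle\approx2$ of the scale-free networks in Ref. [3]. If the largest branch has $n$ nodes, its indicator function gives $\lambda\le1/(2n-1)$. The squared branch sizes sum to $(N-1)^2-2B_L$. By Eq. (7),

$$\Delta\le\frac{2\varepsilon}{2n-1},\qquad n\ge N-1-\frac{2B_L}{N-1}. \tag{12}$$

At a given coupling, neither degree nor frequency can make up for low betweenness.

The degree rule fails even at the exact parameters of Ref. [3], with $b=0.4$, $\varepsilon=2.4$ and any follower frequencies in $[1,1.05]$. Join a center to seven nodes and give each of these six leaves. Then $N=50$, and all eight inner nodes have degree 7. If the center leads, every branch has $\lambda_C=1-\sqrt{6/7}$, so $\varepsilon\lambda_C>0.178>a$. By Theorems 1 and 2(a), a fast leader brings all 50 frequencies to zero.

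If another inner node leads, its large branch has 43 nodes and $\varepsilon\lambda_C<0.029$. The second eigenvalue of $\varepsilon\mathcal L_C$ exceeds $0.178$, by interlacing after deletion of the center. Put $\omega_0^2=1.05125$, and consider the region of the upper half plane where

$$|s+\omega_0^2/s-a+\varepsilon\lambda_C|\le0.07 .$$

In it $\operatorname{Re}s>0$, $|s|>0.92$ and $|\eta_i|\le\omega_i^2u_*^2/b<0.0062$. The matrix (3) therefore differs from the normal matrix $s-a+\omega_0^2/s+\varepsilon\mathcal L_C$ by less than $0.065$ in norm. The normal matrix is singular inside the region, and its singular values are at least $0.07$ on the boundary. By the argument principle along the homotopy between the two matrices, (3) is also singular inside. The rest state of this grounded branch is unstable, although the leader has the same degree as before.

On random networks and lattices, in contrast, the degree rule holds. Let $\phi\ge0$ be a normalized eigenvector of $\mathcal L_0$ for $\lambda$, with $\phi_L=0$, and put $\sigma=\langle\phi,1\rangle$. The definition of $\mu$ gives $\sigma^2\ge1-\lambda/\mu$.

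**Theorem 4.** *(a) Consider a sequence of networks with $\lambda/\mu\to0$, $g>0$ fixed, and $\varepsilon\lambda\to p\in(0,\infty]$. Let the follower frequencies lie in a fixed compact subset of $(a/2,\infty)$, with $\sum_{i\ne L}m_i(\omega_i^2-1)=0$. Then $\Delta$ tends to the value computed from the roots of*

$$(s^2-as+1)(s+g/p)+gs=0. \tag{13}$$

*The maximum of this value over $p$ is $\min\{a,\,g/(2+a)\}$. For identical followers, this is also the limit of $\sup_\varepsilon\Delta$.*

*(b) Let the followers have frequency 1, $a\le0.15$ and $g\le1$. On any network, the coupling $\varepsilon=g/3\lambda$ gives $\Delta\ge\min\{a,\,\sigma^2g/12\}$.*

*Proof.* Let $E$ be diagonal, with entries $\omega_i^2-1$ at the followers and $0$ at $L$. Put $w=y-y_L1$, so that $\lambda\|w\|^2\le\langle y,\mathcal Ly\rangle$. The products of Eq. (4) with $1$ and with $\phi$ are

$$
\begin{aligned}
Y\bar y+\big(gy_L+\langle1,Ey\rangle\big)/s&=0,\\
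Y\langle\phi,y\rangle+\varepsilon\lambda\langle\phi,w\rangle+\langle\phi,Ey\rangle/s&=0 .
\end{aligned}\tag{14}
$$

(a) Here $\|\phi-1\|\to0$ and $\varepsilon\mu\to\infty$. If $\operatorname{Re}s\ge0$, Eq. (5) gives $\|y-\bar y\|\to0$ and bounds $w$, $y_L$, $s$ and $1/s$. The terms containing $E$ vanish in the limit, because $\langle1,E1\rangle=0$. What remains is $y_L=\bar y(1+Y/p)$ and $Y\bar y+gy_L/s=0$, with $|\bar y|=1$. This is Eq. (13).

Conversely, take a root of Eq. (13) with $\operatorname{Re}s>0$. Near it $p+Y\ne0$. Set $y_L=1$ and solve the follower equations. Since $\varepsilon\mathcal L_0\ge\varepsilon\mu\to\infty$ on the complement of $\phi$, we get $w=-Y\phi/(p+Y)+o(1)$, uniformly near the root. The one remaining condition is the first line of Eq. (14). Its left side is analytic and converges to $Y/(1+Y/p)+g/s$. By Hurwitz's theorem, eigenvalues converge to the root. This proves the convergence of $\Delta$.

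For $p=\infty$ the limit is zero. For finite $p$, the cubic has a root $-x<0$ and factors as

$$(s+x)\big[s^2-(a-J)s+1+J/x\big],$$

where $g/p=x+J$ and $g=J(x+1/x+a)$. The limit of $\Delta$ is $\min\{a,J\}$, and $J$ is largest at $x=1$. For identical followers, Eq. (7) also covers sequences with $\varepsilon\lambda\to0$, which gives the last claim.

(b) Put $p=\varepsilon\lambda=g/3$, and suppose the claim fails. By Eq. (5), some growing mode has $\|w\|<\sigma/2$. Then $|y_L|>1/2$ and $\|y-\bar y\|<\sigma/2$, so

$$|\langle\phi,y\rangle|\ge\sigma\sqrt{1-\sigma^2/4}-\tfrac\sigma2\sqrt{1-\sigma^2}\ge\sigma/2 .$$

The second line of Eq. (14) gives $|Y|\le p$. Since $|s|\ge1$, it follows that $|s|\le1+a+p$. The first line then gives $g\le2p(1+a+p)<g$, a contradiction. ∎

The indicator of the followers shows that $\lambda\le m_L/(1-m_L)$, so part (a) applies whenever $k_L/(N_c\mu)\to0$. With high probability, $1/\mu=O(\log^2N)$ on the giant component of an Erdős–Rényi network of fixed mean degree above one [16]. Likewise $1/\mu=O(1)$ under preferential attachment with at least two links per new node [17]. The maximum degrees are $O(\log N)$ and $o(N)$, respectively, so the condition holds for every choice of leader. On these networks the optimal impact depends on the leader only through $k_L(\omega_L^2-1)$.

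On a 1-d ring lattice, or any vertex-transitive network, $\det(\mathcal L_0-v)$ is proportional to the derivative of $\det(\mathcal L-v)$. Its first zero obeys $1/\lambda\ge1/(\mu-\lambda)$, so $\sigma^2\ge1/2$. For identical followers, $a=0.15$ and $g\le1$, the optimal impact thus lies between $g/24$ and $1.5g$ at every network size.

Finally, we prove the transition between the two mechanisms for the Kuramoto model, also simulated in Ref. [3]. In units of the coupling it reads

$$\dot\theta_i=\omega_i+\sum_jA_{ij}\sin(\theta_j-\theta_i).$$

Take a star with $n\ge3$ leaves of frequency $0$, a hub of frequency $n+1-d$ with $0<d<1/n$, and one further leaf $L$. Put $W=\omega_L-1+d$.

**Theorem 5.** *If $2<W<d+1/d$, every solution has $f_{\rm intra}\le1/(n+1)$ and $f_{\rm inter}\ge n/(n+1)$. If $W>1/d+16n+10$, an open set of solutions has $f_{\rm intra}=n/(n+1)$ and $f_{\rm inter}=1/(n+1)$.*

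The first range includes $W=n$, where $L$ is no faster than the hub and there is no leader. Raising $\omega_L$ thus turns a D state into a dominant SO state, at $\omega_L=1/d+O(n)$.

*Proof.* Put $\chi_i=\theta_{\rm hub}-\theta_i$, $\psi=\theta_L-\theta_{\rm hub}$, $Q_i=1-\sin\chi_i\ge0$ and $Q=\sum_{i=1}^nQ_i$. Then

$$\dot\chi_i=-d+Q+Q_i+\sin\psi,\qquad\dot\psi=W-Q-2\sin\psi .$$

Define $\tau\in(0,1)$ by $\tau+1/\tau=W$. The function $f=(\sin\psi-\tau)/(W-2\sin\psi)$ has zero mean and exceeds $-1/2$. Let $F$ be its periodic primitive with $\max F=0$. Then

$$\frac{\rm d}{{\rm d}t}\big[\chi_i-F(\psi)\big]=\tau-d+Q_i+(1+f)Q. \tag{15}$$

In the first range $\tau>d$, so the hub outruns each of the $n$ leaves at a positive rate. These leaves solve the same scalar equation and cannot cross modulo $2\pi$. They form a cluster that excludes the hub, which proves the first claim.

In the second range put $X=W-2$. Then $\tau\le1/X$, $f\le1$ and $F\ge-\frac12\int_0^{2\pi}|f|\ge-\pi/X$. Consider the open set

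$$-\frac\pi2<\chi_i<\frac\pi2+F(\psi),\qquad|\chi_i-\chi_j|<\frac{4-\pi}X .$$

The differences do not grow there, since $\dot\chi_i-\dot\chi_j=\sin\chi_j-\sin\chi_i$. On the lower boundary $\dot\chi_i\ge3-d>0$. On the upper boundary all $\chi_j$ lie within $4/X$ of $\pi/2$, so $Q_j\le8/X^2$. The right side of Eq. (15) is then at most $1/X-d+8(2n+1)/X^2$, which is negative because $X>1/d+8(2n+1)$.

The set is therefore forward invariant, and the hub and the $n$ leaves form one cluster. The leader stays outside it, since $\dot\psi\ge W-2n-2>0$. ∎

To conclude, a fast leader grounds its neighbors, and in the periodic regime each oscillating branch becomes one SO cluster. The impact of a leader obeys two separate limits. One is set by degree times mismatch and is sharp. The other is set by coupling times the grounded eigenvalue. The degree rule proposed in Ref. [3] is exact on large random networks and holds up to a constant factor on lattices, but it fails on trees.

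These results have definite limits. Theorems 1 and 2(a) and the 50-node example apply at the parameters of Ref. [3], but we prove the existence of the branch cycles only for small $b$. Theorems 3 and 4 concern linear growth rates as $b\to0$, and they do not locate the boundary of chaos at $b=0.4$. The D state is established for the Kuramoto star and remains unproved for chaotic Rössler networks.

For applications, the results indicate how to damp a network by retuning one unit. In a well-connected network the unit should be a hub. In a tree-like network with limited coupling, it must be a node whose removal leaves no large branch.
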